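# The Detection Boundary for Independence of High-Dimensional Nonstationary Time Series

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how large the cross-covariance between two nonstationary time series must be before their dependence can be detected from one realization. The series have dimensions $d_1\le d_2$, their physical dependence decays like $k^{-a}$ for some $a>1$, and their cross-covariance persists over $L$ of the $T$ observed periods. In squared Frobenius norm, the minimax detection boundary is
$$d_1\wedge\Big(\sqrt{d_1d_2/(TL)}+\sqrt{d_1}\,d_2L^{-a}\Big).$$
For linear processes the last summand is replaced by $d_1d_2L^{-2a}$. Short-range dependence therefore changes the optimal rate, and nonlinearity changes it again. When $d_1=d_2=d$, there is a critical dimension $T^{2a}$. A logarithmic factor above it, no valid test can uniformly detect even that one series is an exact rotation of the other. We also give a studentized test that has a standard normal null limit and optimal power whenever the first summand dominates. The upper bounds rest on a concentration inequality that places no restriction on the dimensions. The lower bounds rest on two exact mixture identities.

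## 1 Introduction

### 1.1 Overview

Let $z_t=(x_t^\top,y_t^\top)^\top\in\mathbf R^{d_1+d_2}$, $t=1,\dots,T$, be one realization of a centered time series, labelled so that $d_1\le d_2$. The null hypothesis $H_0$ states that $\{x_t\}$ and $\{y_t\}$ are independent. The autocovariances of both series are unknown and may change at every time point, so the series cannot be whitened before testing.

Zhang (2026) proposed to sum the products $x_s^\top x_t\,y_s^\top y_t$ over pairs with $\lambda_1\le t-s\le\lambda_2$, and proved that a bootstrap calibrates this sum under $H_0$. That theorem needs $d_1,d_2\asymp T$, a dependence exponent above 17, and $\lambda_2=o(T^{1/6})$. It comes with no power guarantee. It is therefore open which alternatives can be detected, whether the bias caused by serial dependence is a defect of one statistic or a property of the problem, and how large the dimension can be.

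We answer these questions.

1. We find the minimax detection boundary up to constants, for nonlinear and for linear processes (Theorem 3.2). Each boundary contains a term caused by serial dependence, which no test can avoid. Both are attained by Zhang's statistic when $\lambda_1\asymp\lambda_2\asymp L$.
2. We locate the dimension at which testing breaks down (Theorem 3.4). If $d\gg T^{2a}\log T$, every valid test has trivial power against some i.i.d. Gaussian pair with $y_t=Ox_t$ and $O$ orthogonal. If $d\ll T^{2a}$, one test detects all such pairs.
3. We give a test with asymptotically exact size and optimal power that needs no resampling (Theorem 3.5). It is valid for every $a>1$. For constant cross-covariance it allows every $d\ll T^{2a-1}$, including fixed $d$.

Section 1.2 discusses earlier work. Section 2 defines the signal and the statistics, and Section 3 states the results. All proofs are in the Appendix.

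### 1.2 Related literature

**Independence testing.** Tests for two stationary series were developed by Haugh (1976), Hong (1996) and Shao (2009). Kernel tests appear in Wang, Li and Zhu (2021) and Ghoshal and Shao (2026). Nonstationary series are treated by Wieck-Sosa, Haddad and Ramdas (2025) and by Zhang (2026), which is the closest work and supplies our dependence measure and basic statistic. Wang and Shao (2020) had removed nearby pairs from a U-statistic in high-dimensional mean testing. Our studentized test follows the splitting idea of Kim and Ramdas (2024) and Shekhar, Kim and Ramdas (2023), which Ghoshal and Shao (2026) use for stationary series.

**Lower bounds.** For i.i.d. Gaussian data with $d_1+d_2=O(T)$, Ramdas et al. (2016), building on Cai and Ma (2013), proved the lower bound $\sqrt{d_1d_2}/T$. This is our first summand with $L=T$. Hounyo, Kao and Kim (2026) compute the detection boundary of a particular test of cross-sectional independence under serial correlation. Ryabko (2017) and Yao (2026) show that independence cannot be tested consistently over all stationary ergodic processes, where no decay rate is imposed. Our obstruction instead holds under a known, summable decay rate and comes from the dimension. We know of no earlier minimax rate for the present problem.

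Hiding an alternative in a mixture of null laws is familiar from Shah and Peters (2020), and the confounding of row and column correlations from Efron (2009). The recursion in our nonlinear lower bound is reminiscent of the collision model of Kac (1956) and the feedback code of Schalkwijk and Kailath (1966).

### 1.3 Frequently-used notations

We write $|v|$ for the Euclidean norm, $|H|_2$ and $|H|_F$ for the spectral and Frobenius norms, and $\langle\cdot,\cdot\rangle$ for the Euclidean or Frobenius inner product. The $L^q$ norm is $\|\cdot\|_q$. The numbers $M\ge6$ and $a>1$ are fixed throughout. For a random vector $\xi$, put $\|\xi\|_*=\sup_{|v|=1}\|v^\top\xi\|_M$.

The minimum of $u$ and $v$ is $u\wedge v$. Constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, never depend on $T,L,d_1,d_2$ or the bandwidths. Intervals of indices consist of integers, and sequences indexed by a lag vanish at negative lags.

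## 2 Setting and methodology

### 2.1 Constructing the test statistic

We measure the distance from $H_0$ by
$$\rho^2=\frac1T\sum_{t=1}^T|\Pi_t|_F^2,\qquad \Pi_t=\mathbf E[x_ty_t^\top].$$
The difficulty of the problem also depends on how long $\Pi_t$ keeps its direction.

**Definition 1 (Persistence).** For $L\in\{1,\dots,T\}$, a law is *$L$-persistent* if
$$\sum_{t=1}^{T-k}|\Pi_{t+k}-\Pi_t|_F^2\le\frac{4k}{L}\,T\rho^2\qquad\text{for }1\le k<T.\tag{2.1}$$

For example, suppose $\Pi_t$ takes the values $\Pi^{(1)},\Pi^{(2)},\dots$ on consecutive intervals of length at least $L$. For $k\le L$, the left side of (2.1) is at most $k\sum_j|\Pi^{(j+1)}-\Pi^{(j)}|_F^2\le4kT\rho^2/L$. For $k>L$ the inequality is trivial. Such a law is therefore $L$-persistent, and constant cross-covariance corresponds to $L=T$.

Given an integer $1\le\lambda\le T$, call deterministic weights $(w_{st})_{1\le s,t\le T}$ *$\lambda$-admissible* if $|w_{st}|\le1$, and $w_{st}=0$ unless $\lambda\le t-s\le3\lambda$. Define
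$$\widehat R(w)=\frac1{T\lambda}\sum_{s,t}w_{st}\,x_s^\top x_t\,y_s^\top y_t,\qquad \mu(w)=\frac1{T\lambda}\sum_{s,t}w_{st}\langle\Pi_s,\Pi_t\rangle .$$
For $L\ge16$, let $\widehat R_L$ be the statistic with $\lambda=\lfloor L/16\rfloor$ and $w_{st}=\mathbf 1\{\lambda<t-s\le2\lambda\}$. Up to normalization, this is the lag-zero part of Zhang's statistic.

**Remark 1 (Under the alternative).** Let $k\le L/8$. Summing the identity $2\langle\Pi_t,\Pi_{t+k}\rangle=|\Pi_t|_F^2+|\Pi_{t+k}|_F^2-|\Pi_{t+k}-\Pi_t|_F^2$ and using (2.1) gives $\sum_t\langle\Pi_t,\Pi_{t+k}\rangle\ge T\rho^2/4$. Hence the weights of $\widehat R_L$ satisfy $\mu(w)\ge\rho^2/4$ under every $L$-persistent law.

### 2.2 Studentized hypothesis testing

A critical value for $\widehat R_L$ depends on the scale and the serial dependence of the data. The following variant requires neither.

**Algorithm 1.** *Input:* the data, a nominal size $\mathcal A$, and a block length $\ell=n^2\le T/4$ with $n$ an integer.

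1. For $0\le b<\lfloor T/(4\ell)\rfloor$, set $I_b=(4b\ell,4b\ell+\ell]$ and $S_b=\sum_{s\in I_b}x_sy_s^\top$.
2. Divide $(4b\ell+2\ell,4b\ell+3\ell]$ into intervals $K_{b,1},\dots,K_{b,n}$ of length $n$. Compute $V_{b,j}=\sum_{t\in K_{b,j}}x_t^\top S_by_t$.
3. Set $\widehat Z=\sum_{b,j}V_{b,j}\big/\big(\sum_{b,j}V_{b,j}^2\big)^{1/2}$, with $0/0=0$.

*Output:* reject $H_0$ if $\widehat Z$ exceeds the $1-\mathcal A$ quantile of $N(0,1)$.

## 3 Theoretical results

### 3.1 A short-range dependence condition

Let $(e_i)_{i\in\mathbf Z}$ be independent random elements, and let $z_t=g_t(\dots,e_{t-1},e_t)$ for measurable functions $g_t$. No relation between different $g_t$ is assumed. For a function $F$ of the innovations, let $\Delta_iF$ be the change in $F$ when $e_i$ is replaced by an independent copy, as in Wu (2005).

**Definition 2.** The class $\mathcal P$ consists of the laws of $(z_1,\dots,z_T)$ having such a representation with
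$$\mathbf Ez_t=0,\qquad\|z_t\|_*\le1,\qquad\|\Delta_{t-k}z_t\|_*\le\delta_k:=(1+k)^{-a}\quad(k\ge0).\tag{3.1}$$
The subclass $\mathcal P_{\rm lin}$ consists of the laws for which this representation can be taken linear: $z_t=\sum_{i\le t}A_{t,i}e_i$, with centered vectors $e_i$. In the very unbalanced case $d_2>d_1^3$, we also require these $e_i$ to be symmetric.

The constant 1 in (3.1) only fixes the scale. It implies $|\Pi_t|_2\le1$, so $\rho^2\le d_1$ throughout $\mathcal P$.

**Theorem 3.1 (Concentration).** *Let $w$ be $\lambda$-admissible, and put*
$$\nu=\sqrt{\frac{d_1d_2}{T\lambda}},\qquad \mathcal B=\nu\sqrt{d_2}\,\lambda^{-a}+d_1d_2\lambda^{-2a}.$$
*With constants depending only on $M$ and $a$:*

*(i) in $\mathcal P$, $\ \|\widehat R(w)-\mu(w)\|_1\lesssim\nu+\rho\sqrt\nu+\sqrt{d_1}\,d_2\lambda^{-a}+d_1d_2\lambda^{-2a}$;*

*(ii) in $\mathcal P_{\rm lin}$, $\ \|\widehat R(w)-\mu(w)\|_1\lesssim\nu+\rho\sqrt\nu+\mathcal B$;*

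*(iii) in $\mathcal P$ under $H_0$, $\ \|\widehat R(w)\|_2\lesssim\nu+\mathcal B$.*

### 3.2 The detection boundary

Define
$$\psi_{\rm nl}=d_1\wedge\Big(\sqrt{\frac{d_1d_2}{TL}}+\frac{\sqrt{d_1}\,d_2}{L^{a}}\Big),\qquad
\psi_{\rm lin}=d_1\wedge\Big(\sqrt{\frac{d_1d_2}{TL}}+\frac{d_1d_2}{L^{2a}}\Big).$$
If $\psi_{\rm nl}<d_1$, then $\sqrt{d_1}L^{-a}<1$. Hence $\psi_{\rm lin}\le\psi_{\rm nl}$ always. Let $\phi_L$ be the test that rejects when $L\ge16$, $\psi_{\rm lin}<d_1$ and $\widehat R_L>C_0\psi_{\rm lin}$.

**Theorem 3.2 (Detection boundary).** *Fix $\mathcal A,\eta\in(0,1)$. There is a constant $C_0=C_0(M,a,\mathcal A)$, and there are constants $c,C>0$ depending only on $M,a,\mathcal A,\eta$, such that the following holds for all $L\le T$ and $d_1\le d_2$. Let $(\mathcal Q,\psi)$ be either $(\mathcal P,\psi_{\rm nl})$ or $(\mathcal P_{\rm lin},\psi_{\rm lin})$.*

*(i) The test $\phi_L$ has size at most $\mathcal A$ over the null laws in $\mathcal P$. It has power at least $1-\eta$ at every $L$-persistent law in $\mathcal Q$ with $\rho^2\ge C\psi$.*

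*(ii) Suppose $\log(T/L)\le d_2+L^a$. Every test of size at most $\mathcal A$ over the null laws in $\mathcal P_{\rm lin}$ has power at most $\mathcal A+\eta$ at some $L$-persistent law in $\mathcal Q$ with $\rho^2\ge c\psi$. When $L=T$, this law can be taken to have constant cross-covariance.*

The condition in (ii) can fail only if both $d_2$ and $L$ are smaller than $\log T$. For $L=T$ and $d_1=d_2=d$, the boundaries have the following orders.

| Dimension | Linear processes | All of $\mathcal P$ |
|---|---|---|
| $d\le T^{2a-2}$ | $d/T$ | $d/T$ |
| $T^{2a-2}\le d\le T^{2a-1}$ | $d/T$ | $d^{3/2}/T^a$ |
| $T^{2a-1}\le d\le T^{2a}$ | $d^2/T^{2a}$ | $d^{3/2}/T^a$ |
| $d\ge T^{2a}$ | $d$ | $d$ |

For instance, when $d\asymp T$, the i.i.d. rate $d/T$ is attainable over $\mathcal P$ if and only if $a\ge3/2$.

**Remark 2.** The two new terms have opposite explanations. The term $d_1d_2L^{-2a}$ arises because a mixture of *serially independent* alternatives is exactly a mixture of null laws with small autocovariances. The term $\sqrt{d_1}d_2L^{-a}$ arises because a single *i.i.d.* null law is exactly a mixture of nonlinear alternatives, in which weak feedback cancels the evidence of dependence.

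Zhang's dependence condition bounds tail sums of the coefficients. Let $\mathcal S(\alpha)$ be defined by (3.1) with an arbitrary sequence $(\delta_k)$ satisfying $\sum_{k\ge j}\delta_k\le(1+j)^{-\alpha}$ for all $j\ge0$. Up to scale, this is the $(M,\alpha)$-short-range dependence class of that paper.

**Corollary 3.3.** *Let $\alpha>1$, $a=\alpha+1$ and $d_1\le L^{2\alpha}$. Theorem 3.2 holds for $(\mathcal Q,\psi)=(\mathcal S(\alpha),\psi_{\rm nl})$, with the size taken over the null laws in $\mathcal S(\alpha)$ and with $\psi_{\rm nl}$ replacing $\psi_{\rm lin}$ in the test.*

Under the bandwidth restriction $\lambda\le T^{1/6}$, the noise level $\nu$ is at least $\sqrt{d_1d_2}\,T^{-7/12}$. For constant cross-covariance, bandwidths of order $T$ reduce it by the factor $T^{5/12}$.

The last row of the table has a stronger form. For $\gamma>0$ and an orthogonal $d\times d$ matrix $O$, let $P_O$ be the law under which the $x_t$ are i.i.d. $N(0,\gamma^2I_d)$ and $y_t=Ox_t$.

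**Theorem 3.4 (Critical dimension).** *Let $d_1=d_2=d$. There is $\gamma=\gamma(M,a)>0$ such that every $P_O$ lies in $\mathcal P_{\rm lin}$ and the following holds.*

*(i) If $d=o(T^{2a})$, the power of $\phi_T$ at $P_O$ tends to one uniformly in $O$.*

*(ii) If $d\ge CT^{2a}\log(2T)$, where $C=C(M,a,\eta)$, every test of size at most $\mathcal A$ over the null laws in $\mathcal P$ has power at most $\mathcal A+\eta$ at $P_O$, on average over Haar-distributed $O$.*

### 3.3 Asymptotic distribution under $H_0$ and power

In this section the law, $d_1,d_2,L$ and $\ell$ may depend on $T$, and $T\to\infty$.

**Theorem 3.5.** *(i) Consider null laws in $\mathcal P$ such that $\operatorname{Var}(\sum_tv_t^\top z_t)\ge c_0\sum_t|v_t|^2$ for all vectors $v_t$ and a fixed $c_0>0$. If*
$$\big(d_2+\sqrt{T\ell d_1d_2}\big)\,\ell^{-2a}\to0,\tag{3.2}$$
*then $\widehat Z$ converges in distribution to $N(0,1)$.*

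*(ii) Let $(\mathcal Q,\psi)$ be as in Theorem 3.2, and let $\ell\asymp L$ with $\ell\le L/1000$. Along any sequence of $L$-persistent laws in $\mathcal Q$ with $\rho^2/\psi\to\infty$, we have $\widehat Z\to\infty$ in probability.*

When $\ell\asymp L$ and $\psi_{\rm lin}<d_1$, we have $d_2\le\sqrt{TLd_1d_2}$. Condition (3.2) then says exactly that the second summand of $\psi_{\rm lin}$ is negligible relative to the first. For $L=T$ and $d_1=d_2=d$, it reads $d=o(T^{2a-1})$. By Theorem 3.2, no valid test attains the rate $d/T$ when $d\gg T^{2a-1}$. The variance condition in (i) is the nonstationary analogue of a spectral density bounded below; Zhang (2026) assumes instead a lower bound on the variance of the statistic.

**Remark 3 (Lags and unknown persistence).** To detect dependence at a fixed lag $h$, apply the tests to $(x_t,y_{t-h})$ or $(x_{t-h},y_t)$. These pairs satisfy (3.1) up to a factor $2(1+h)^a$. Under $H_0$ the factor does not depend on $h$, since the two series can be given separate innovations. By Theorem 3.1(iii) and Chebyshev's inequality, a scan over $N$ choices of $(h,L)$ keeps its size if the thresholds are multiplied by $C\sqrt N$.

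**Remark 4 (Scope).** The dynamics may be nonlinear, but the signal $\rho^2$ is a cross-covariance. We do not treat dependence that leaves all cross-covariances zero. Nor do we determine sharp constants or the exact cost of the scan in Remark 3.

## Appendix A: Proofs and technical details of Section 3

### A.1 A decoupling lemma

For $J\subset\mathbf Z$, let $\mathbf E_J$ integrate out $(e_i)_{i\in J}$, and let $Q_iF=F-\mathbf E_{\{i\}}F$. The $Q_i$ are commuting orthogonal projections on $L^2$.

Revealing the innovations in $J$ one at a time writes $F-\mathbf E_JF$ as a sum of martingale differences $D_i$, where $D_i$ is a conditional expectation of $\Delta_iF$. Burkholder's (1973) inequality $\|\sum D_i\|_q^2\le C_q\sum\|D_i\|_q^2$ gives, for $2\le q\le M$,
$$\|F-\mathbf E_JF\|_q\lesssim\Big(\sum_{i\in J}\|\Delta_iF\|_q^2\Big)^{1/2}.\tag{A.1}$$
The same bound holds for the change in $F$ when all innovations in $J$ are resampled. If $\mathbf EF_t=0$ and $\|\Delta_iF_t\|_q\le c_t\beta_{t-i}$, then (A.1) and Young's convolution inequality yield
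$$\Big\|\sum_tF_t\Big\|_q\lesssim\Big(\sum_k\beta_k\Big)\Big(\sum_tc_t^2\Big)^{1/2}.\tag{A.2}$$
Random vectors $\xi,\zeta$ in $\mathbf R^d$ satisfy $\||\xi|\|_M\le\sqrt d\|\xi\|_*$. Consequently
$$\|\xi^\top\zeta\|_2\le d\|\xi\|_*\|\zeta\|_*,\qquad\text{and}\qquad\|\xi^\top\zeta\|_M\le\sqrt d\,\|\xi\|_*\|\zeta\|_*\ \text{ if they are independent}.\tag{A.3}$$

Let $\xi_t,\zeta_t$ be centered, square-integrable functions of $(e_i)_{i\le t}$ with values in one Euclidean space. Let $\mathcal F_{s,k}=\sigma(e_{s-k},\dots,e_s)$, trivial for $k=-1$. Let $m(k)$ be the least integer $m\ge0$ with $k<2^m$, and put
$$\Lambda_{s,k}=\mathbf E[\xi_s\mid\mathcal F_{s,k}]-\mathbf E[\xi_s\mid\mathcal F_{s,k-1}],\qquad D_{s,m}=\sum_{k\ge0:\,m(k)=m}\Lambda_{s,k},\qquad J(s,m)=(s-2^{m+1},s].$$
Since $\xi_s=\sum_mD_{s,m}$ in $L^2$, we have $\langle\xi_s,\zeta_t\rangle=p_{st}(\xi,\zeta)+q_{st}(\xi,\zeta)$, where
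$$p_{st}(\xi,\zeta)=\sum_{m\ge0}\langle D_{s,m},\mathbf E_{J(s,m)}\zeta_t\rangle,\qquad q_{st}(\xi,\zeta)=\sum_{m\ge0}\langle D_{s,m},\zeta_t-\mathbf E_{J(s,m)}\zeta_t\rangle .$$
Both parts are bilinear in $(\xi,\zeta)$. Call a random array $(U_{st})$ *$\sigma$-bounded* if $\|\sum w_{st}U_{st}\|_2\le\sigma|w|_F$ for all deterministic weights $w$.

**Lemma A.1.** *Suppose $\|\langle\Delta_i\xi_s,(\Delta_j\zeta_t)^\dagger\rangle\|_2\le\beta_{s-i}\beta'_{t-j}$ for all indices, where $\dagger$ denotes an independent copy. Then $p(\xi,\zeta)$ is $\sqrt2\,(\sum_k\beta_k)(\sum_k\beta'_k)$-bounded.*

*Proof.* Fix $k\ge0$ and put $J_s=J(s,m(k))$, so that $J_s\supset[s-2k,s]$. Let
$$F_s=\sum_tw_{st}\langle\Lambda_{s,k},\mathbf E_{J_s}\zeta_t\rangle,\qquad N_s=\sum_{i\notin[s-k,s]}\|Q_iF_s\|_2^2 .$$
For $i\notin[s-k,s]$, the operator $Q_i$ acts only on the second factor. The vectors $\Lambda_{s,k}$ and $\mathbf E_{J_s}Q_i\zeta_t$ are independent, and they are conditional expectations of $\Delta_{s-k}\xi_s$ and $\Delta_i\zeta_t$. Jensen's inequality gives $\|Q_iF_s\|_2\le\beta_k\sum_t|w_{st}|\beta'_{t-i}$. By Young's inequality,
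$$\sum_sN_s\le\beta_k^2\Big(\sum_j\beta'_j\Big)^2|w|_F^2 .$$

We now bound $\mathbf EF_sF_{s'}$, using $F_s=Q_{s-k}F_s$.

- If $s=s'$, then $\mathbf E[F_s\mid\mathcal F_{s,k}]=0$, and the conditional Efron–Stein inequality gives $\|F_s\|_2^2\le N_s$.
- If $s<s'\le s+k$, then $s-k\in J_{s'}\setminus[s'-k,s']$. Thus $F_{s'}$ does not involve $e_{s-k}$, and $\mathbf EF_sF_{s'}=0$.
- If $|s-s'|>k$, then $s'-k\notin[s-k,s]$ and $s-k\notin[s'-k,s']$. Moreover,
$$\mathbf EF_sF_{s'}=\mathbf E[(Q_{s'-k}F_s)(Q_{s-k}F_{s'})]\le\tfrac12\|Q_{s'-k}F_s\|_2^2+\tfrac12\|Q_{s-k}F_{s'}\|_2^2 .$$

Hence $\|\sum_sF_s\|_2^2\le2\sum_sN_s$. Take square roots and sum over $k$. ∎

### A.2 Proof of Theorem 3.1

Admissible weights satisfy $|w|_F^2\le\sum|w_{st}|\le3T\lambda$. Throughout this proof, $t-s\ge\lambda$.

**The linear term.** Let $W_t=x_ty_t^\top-\Pi_t$ and $H_t=\sum_s(w_{st}+w_{ts})\Pi_s$. Then
$$T\lambda\{\widehat R(w)-\mu(w)\}=\sum_t\langle W_t,H_t\rangle+\sum_{s,t}w_{st}\langle W_s,W_t\rangle.\tag{A.4}$$
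The matrix $\Delta_iW_t$ is a sum of two matrices $uv^\top$ with $\|u\|_*\|v\|_*\le\delta_{t-i}$. The singular value decomposition of $H_t$ therefore gives $\|\langle\Delta_iW_t,H_t\rangle\|_2\le2\sqrt{d_1}|H_t|_F\delta_{t-i}$. Also $\sum_t|H_t|_F^2\lesssim\lambda^2T\rho^2$. By (A.2), the first sum in (A.4) has $L^2$ norm $\lesssim T\lambda\rho\sqrt{d_1/T}\le T\lambda\rho\sqrt\nu$.

**Proof of (i).** Use $\langle uv^\top,\tilde u\tilde v^\top\rangle=(u^\top\tilde u)(v^\top\tilde v)$. Hölder's inequality and (A.3) give
$$\|\langle\Delta_iW_s,(\Delta_jW_t)^\dagger\rangle\|_2\le4\sqrt{d_1d_2}\,\delta_{s-i}\delta_{t-j}.$$
By Lemma A.1, $\|\sum w_{st}p_{st}(W,W)\|_2\lesssim T\lambda\nu$. It remains to bound $q_{st}(W,W)$.

Take two independent copies $e^\dagger,e^\ddagger$ of $e$. For $m\ge0$, obtain $z_s^{[m]}$ from $z_s$ by using $e_i^\dagger$ for all $i\le s-2^m$. Obtain $z_s^{[-1]}$ by using $e^\dagger$ everywhere. Put
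$$(u_{-1},v_{-1})=z_s^{[-1]},\qquad(u_m,v_m)=z_s^{[m]}-z_s^{[m-1]}\quad(m\ge0).$$
Obtain $z_t^{(m)}$ from $z_t$ by using $e_i^\ddagger$ for $i\in J(s,m)$, and put $z_t^{(-1)}=z_t$. Then $z_t^{(m)}$ is independent of $(u_l,v_l)_{l\le m}$. By (A.1),
$$\kappa_m:=\|(u_m,v_m)\|_*\lesssim2^{m(1/2-a)},\qquad\theta_m:=\|z_t-z_t^{(m)}\|_*\lesssim2^{m/2}\lambda^{-a}.\tag{A.5}$$

We have $x_s^{[m]}y_s^{[m]\top}-x_s^{[m-1]}y_s^{[m-1]\top}=\sum_{\max(k,l)=m}u_kv_l^\top$. The $m$th summand of $q_{st}(W,W)$ is thus the conditional expectation, given $e$, of
$$\sum_{\max(k,l)=m}\Big\{(u_k^\top x_t)(v_l^\top y_t)-(u_k^\top x_t^{(m)})(v_l^\top y_t^{(m)})\Big\}.$$
When $k=m\ge l$, write the term in braces as
$$u_m^\top(x_t-x_t^{(m)})\cdot v_l^\top y_t+u_m^\top x_t^{(m)}\cdot v_l^\top(y_t-y_t^{(m)}).$$
By (A.3), the four factors have $L^2$ norms at most
$$d_1\kappa_m\theta_m,\qquad\kappa_l(\sqrt{d_2}+d_2\theta_l),\qquad\sqrt{d_1}\kappa_m,\qquad d_2\kappa_l\theta_m .$$
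For the second factor we split $y_t=y_t^{(l)}+(y_t-y_t^{(l)})$. The case $l=m>k$ is symmetric. Since $d_1\le d_2$,
$$\|q_{st}(W,W)\|_1\lesssim\sum_{m\ge0}\sum_{l=-1}^m\kappa_m\theta_m\kappa_l\big(\sqrt{d_1}\,d_2+d_1d_2\theta_l\big).\tag{A.6}$$
By (A.5) and $\sum_m2^{m(1-a)}<\infty$, this is $\lesssim\sqrt{d_1}d_2\lambda^{-a}+d_1d_2\lambda^{-2a}$. This proves (i).

**Proof of (ii).** Write $(x_{t,i},y_{t,i})=A_{t,i}e_i$. By Jensen's inequality, its $\|\cdot\|_*$ norm is at most $\delta_{t-i}$. Let $W_s^{ik}$ be the centered version of $x_{s,i}y_{s,k}^\top$, so that $W_s=\sum_{i,k\le s}W_s^{ik}$. Split the terms $w_{st}\langle W_s^{ik},W_t^{jl}\rangle$ of the last sum in (A.4) into three groups.

*Neither $j$ nor $l$ lies in $\{i,k\}$.* Fix the four lags $s-i,s-k,t-j,t-l$. Each term is an inner product of independent centered factors, with $L^2$ norm $\lesssim|w_{st}|\sqrt{d_1d_2}\,\delta_{s-i}\delta_{s-k}\delta_{t-j}\delta_{t-l}$. It is uncorrelated with another term unless both $\{i,k\}$ and $\{j,l\}$ meet the four indices of that term. Each term is therefore correlated with $O(1)$ others. After summing over the lags, this group has norm $\lesssim\sqrt{d_1d_2}|w|_F\lesssim T\lambda\nu$.

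*Both lie in $\{i,k\}$.* Then $\delta_{t-j},\delta_{t-l}\le\lambda^{-a}$, and there are at most four choices of $(j,l)$. By (A.3), this group has $L^1$ norm $\lesssim T\lambda\,d_1d_2\lambda^{-2a}$.

*Exactly one lies in $\{i,k\}$.* Suppose it is $l$. The other case exchanges $d_1$ and $d_2$ and gives bounds that are no larger. The term equals $w_{st}x_{t,j}^\top U$, where $U=W_s^{ik}y_{t,l}$ is a function of $(e_i,e_k)$. Hölder's inequality and $M\ge6$ give
$$\||U|\|_2\lesssim\sqrt{d_1}\,d_2\delta_{s-i}\delta_{s-k}\lambda^{-a},\qquad|\mathbf EU|=\sup_{|v|=1}\mathbf E\,v^\top U\lesssim d_2\delta_{s-i}\delta_{s-k}\lambda^{-a}.$$
Fix $s-i$, $s-k$, $t-j$, and which of $i,k$ equals $l$. The counting argument of the first group applies to the terms $w_{st}x_{t,j}^\top(U-\mathbf EU)$. After summing over the lags, they contribute $\lesssim\sqrt{d_1}d_2\lambda^{-a}|w|_F\lesssim T\lambda\mathcal B$.

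For symmetric innovations $\mathbf EU=0$, because $U$ is odd. Otherwise $d_2\le d_1^3$. For fixed $t-j$, the vectors $x_{t,j}$ are independent across $t$. The terms $w_{st}x_{t,j}^\top\mathbf EU$ thus contribute $\lesssim T\lambda\cdot d_2\lambda^{-a}/\sqrt T$, and
$$d_2\lambda^{-a}/\sqrt T\le\big(\nu\,d_1d_2\lambda^{-2a}\big)^{1/2}\le\nu+\mathcal B.$$
This proves (ii).

**Proof of (iii).** Under $H_0$ the law is the product of its marginals. We may therefore generate $x$ and $y$ from two independent innovation sequences. Write $x_s^\top x_t=p_{st}+q_{st}$ and $y_s^\top y_t=p'_{st}+q'_{st}$ as in Section A.1. By Lemma A.1 and (A.3), $p$ is $C\sqrt{d_1}$-bounded. By (A.3), (A.5) and Jensen's inequality,
$$\|q_{st}\|_2\le d_1\sum_m\kappa_m\theta_m\lesssim d_1\lambda^{-a}.$$
The same bounds hold for $p',q'$ with $d_2$ in place of $d_1$.

Conditioning gives the following *product rule*. If $U$ is $\sigma$-bounded, $U'$ is independent of $U$, and $\|U'_{st}\|_2\le\sigma'$ for all $s,t$, then $(U_{st}U'_{st})$ is $\sigma\sigma'$-bounded. The last condition holds in particular if $U'$ is $\sigma'$-bounded. Apply the rule to $pp'$, $pq'$ and $qp'$, and use $\|q_{st}q'_{st}\|_2\lesssim d_1d_2\lambda^{-2a}$. This gives
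$$\Big\|\sum w_{st}p_{st}p'_{st}\Big\|_2\lesssim T\lambda\nu,\qquad\Big\|\sum w_{st}\big(x_s^\top x_t\,y_s^\top y_t-p_{st}p'_{st}\big)\Big\|_2\lesssim T\lambda\mathcal B,\tag{A.7}$$
which proves (iii). ∎

### A.3 Proof of Theorem 3.2(i)

The test can reject only if $L\ge16$ and $\psi_{\rm lin}<d_1$. In that case $\lambda\asymp L$ and $d_2L^{-2a}<1$, so $\nu+\mathcal B\lesssim\psi_{\rm lin}$. Theorem 3.1(iii) and Chebyshev's inequality give the size bound for large $C_0$.

Suppose $\rho^2\ge C\psi$ with $C>16^{2a}$. Since $d_1L^{-2a}\le\psi_{\rm lin}\le\psi$ and $\rho^2\le d_1$, we have $L>16$ and $\psi<d_1$. Theorem 3.1(i) or (ii) now gives
$$\|\widehat R(w)-\mu(w)\|_1\lesssim\psi+\rho\sqrt\psi\tag{A.8}$$
for all $\lambda$-admissible weights with $\lambda\asymp L$. By Remark 1, the weights of $\widehat R_L$ have $\mu(w)\ge\rho^2/4$. For large $C$, the threshold is at most $\rho^2/8$ and the bound (A.8) is at most $\eta\rho^2/8$. Markov's inequality finishes the proof. ∎

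### A.4 Proof of Theorem 3.2(ii)

We use two elementary lemmas.

**Lemma A.2.** *If $U_i\ge0$ and $\mathbf{pr}(U_i\le\epsilon)\le\omega$ for all $i$, then every convex combination satisfies $\mathbf{pr}(\sum\pi_iU_i<\epsilon/2)\le2\omega$.*

*Proof.* On this event $\sum\pi_i\mathbf 1\{U_i\le\epsilon\}>1/2$. Apply Markov's inequality. ∎

**Lemma A.3.** *Let $\Gamma$ be a symmetric $n\times n$ matrix with diagonal entries in $[3/4,2]$ and off-diagonal entries bounded in absolute value by $\epsilon\le1/(32n)$. Its lower triangular Cholesky factor $H$ satisfies $H_{tt}\le\sqrt2$, and $|H_{ts}|\le2\epsilon$ for $s<t$.*

*Proof.* We have $\Gamma\succeq I/2$, so $1/2\le H_{ss}^2\le2$. Use $H_{ts}=(\Gamma_{ts}-\sum_{k<s}H_{tk}H_{sk})/H_{ss}$ and induction on $s$ to get $|H_{ts}|\le\sqrt2(\epsilon+4n\epsilon^2)\le2\epsilon$. ∎

**Reduction.** Partition $[1,T]$ into $\lfloor T/L\rfloor$ blocks with lengths in $[L,2L)$. We construct three families of alternatives. In each, the blocks are independent and $\Pi_t$ is constant on every block, so the law is $L$-persistent.

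The parameters of a block are matrices of dimensions $O(d_2)$. Under the prior, all their entries are independent $N(0,1)$, also across blocks. Such an $m\times n$ matrix satisfies $\mathbf{pr}(|\Theta|_2>\sqrt m+\sqrt n+u)\le e^{-u^2/2}$ (Davidson and Szarek, 2001). Hence, with prior probability at least $1-\eta/4$, all parameter matrices satisfy
$$|\Theta|_2^2\le C_\eta\{d_2+\log(T/L)\}.\tag{A.9}$$
By Lemma A.2, a weighted average of their squared entries is at least $c_\eta>0$ with prior probability at least $1-\eta/4$.

It suffices to verify (3.1) up to a factor depending on $(M,a)$, because all observations can be divided by that factor. Suppose the prior gives mass at least $1-\eta/2$ to the required alternatives, and its mixture is within $\eta/2$ in total variation of a mixture of null laws in $\mathcal P_{\rm lin}$. The average power is then at most $\mathcal A+\eta/2$. So one of the required alternatives has power at most $\mathcal A+\eta$.

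Each $\psi$ is at most twice the larger of its two summands truncated at $d_1$. We may thus treat the summands separately. Below, $c$ is a sufficiently small constant and the block index is suppressed.

**Step 1: the summand $\sqrt{d_1d_2/(TL)}$.** Let $x_t$ be i.i.d. uniform on $\{\pm1\}^{d_1}$, and let $\varepsilon_t$ be i.i.d. $N(0,I_{d_2})$, independent of $x$. Let $P_0$ be the null law of $(x_t,\varepsilon_t)_{t\le T}$. For $\Theta\in\mathbf R^{d_2\times d_1}$, set
$$y_t=\sqrt\tau\,\Theta x_t+\sqrt{1-\tau d_1}\,\varepsilon_t,\qquad\tau=c\{(d_1d_2TL)^{-1/2}\wedge d_2^{-1}\}.$$
These observations are serially independent and symmetric, and $\Pi_t=\sqrt\tau\,\Theta^\top$. On the event (A.9), $\tau|\Theta|_2^2\le1$. Khintchine's inequality then shows that the law lies in $\mathcal P_{\rm lin}$ after rescaling. With the required prior probability,
$$\rho^2\gtrsim\tau d_1d_2\asymp d_1\wedge\sqrt{d_1d_2/(TL)}.$$

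Under the mixture and given $x$, the $d_2$ coordinate processes of $y$ on a block are independent $N(0,I+E)$. Here $E_{st}=\tau x_s^\top x_t\mathbf 1\{s\ne t\}$ and $E\succeq-I/2$. Since $u-\log(1+u)\le u^2$ for $u\ge-1/2$, the Kullback–Leibler divergence of $N(0,I+E)$ from $N(0,I)$ is at most $|E|_F^2/2$. The divergence of the whole mixture from $P_0$ is therefore at most $\tau^2d_1d_2TL\le c^2$. Pinsker's inequality completes this step.

**Step 2: the summand $\sqrt{d_1}d_2L^{-a}$.** Keep $e_t=(x_t,\varepsilon_t)$ as in Step 1, and put
$$u_t=x_t/\sqrt{d_1},\qquad\tau=c\{L^{-a}d_1^{-1/2}\wedge d_2^{-1}\},\qquad c\le1/16 .$$
Number the times in a block from 1, and start from $G_0=\Theta\in\mathbf R^{d_2\times d_1}$. For deterministic angles $\varphi_t\in[0,\pi/2]$, define
$$\begin{aligned}y_t&=\sin\varphi_t\,G_{t-1}u_t+\cos\varphi_t\,\varepsilon_t,\\
G_t&=G_{t-1}R_t-\sin\varphi_t\,\varepsilon_tu_t^\top,\qquad R_t=I-(1-\cos\varphi_t)u_tu_t^\top .\end{aligned}\tag{A.10}$$

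*The mixture is exactly $P_0$.* We have $G_tu_t=\cos\varphi_t\,G_{t-1}u_t-\sin\varphi_t\,\varepsilon_t$, while $G_t$ and $G_{t-1}$ agree on $u_t^\perp$. Given $x_t$, the map $(G_{t-1},\varepsilon_t)\mapsto(G_t,y_t)$ is therefore orthogonal. On a block of length $n$, given all of $x$, so is the composition
$$(\Theta,\varepsilon_1,\dots,\varepsilon_n)\mapsto(G_n,y_1,\dots,y_n).$$
For standard Gaussian $\Theta$, the $y_t$ are consequently i.i.d. standard Gaussian and independent of $x$.

*The cross-covariance is constant on the block.* Now fix $\Theta$. Since $e_t$ is independent of $G_{t-1}$,
$$\mathbf EG_t=m_t\Theta,\qquad m_t=\prod_{j\le t}\Big(1-\frac{1-\cos\varphi_j}{d_1}\Big),\qquad\Pi_t=\frac{m_{t-1}\sin\varphi_t}{\sqrt{d_1}}\,\Theta^\top .$$
Choose the angles recursively by $\sin\varphi_t=\sqrt{\tau d_1}/m_{t-1}$. This is possible by induction. Indeed, if $m_{j-1}\ge1/2$ for all $j\le t$, then $1-\cos\varphi_j\le\sin^2\varphi_j\le4\tau d_1\le1$, and so $m_t\ge1-8\tau L\ge1/2$. Thus $\Pi_t=\sqrt\tau\,\Theta^\top$. With the required prior probability,
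$$\rho^2\gtrsim\tau d_1d_2\asymp d_1\wedge\sqrt{d_1}\,d_2L^{-a}.$$

*The process satisfies (3.1).* It is centered. On the event (A.9), the assumption $\log(T/L)\le d_2+L^a$ gives $\tau|\Theta|_2^2\le1$. Fix a unit vector $v\in\mathbf R^{d_2}$ and put $h_t=G_t^\top v$. Then
$$h_t=R_th_{t-1}-\sin\varphi_t\,(v^\top\varepsilon_t)u_t .$$
The $R_t$ are contractions, and $R_t^2+\sin^2\varphi_t\,u_tu_t^\top=I$. By induction, given $x$, the vector $h_t$ is Gaussian with mean of norm at most $|\Theta|_2$ and covariance at most $I$. Hence
$$\sqrt\tau\,\||h_t|\|_M\lesssim\sqrt\tau\,(|\Theta|_2+\sqrt{d_1})\lesssim1 .$$
For every random vector $h$ independent of $x_t$, Khintchine's inequality gives
$$\|\sin\varphi_t\,h^\top u_t\|_M\lesssim\sqrt\tau\,\||h|\|_M.\tag{A.11}$$
Taking $h=h_{t-1}$ shows that $\|v^\top y_t\|_M\lesssim1$. This also bounds $\|\Delta_tz_t\|_*$.

Now let $j<t$ lie in the same block. We have
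$$|h_j-h_{j-1}|\le\sin\varphi_j\big(|\sin\varphi_j\,h_{j-1}^\top u_j|+|v^\top\varepsilon_j|\big).$$
Since $h_{j-1}$ does not involve $e_j$, (A.11) gives $\||\Delta_jh_j|\|_M\lesssim\sqrt{\tau d_1}$. Later steps only contract this perturbation, because $\Delta_jh_{t-1}=R_{t-1}\cdots R_{j+1}\Delta_jh_j$. Applying (A.11) to $h=\Delta_jh_{t-1}$, we obtain
$$\|v^\top\Delta_jy_t\|_M\lesssim\tau\sqrt{d_1}\le L^{-a}\lesssim\delta_{t-j},$$
where the last step uses $t-j<2L$. Finally, $\Delta_jx_t=0$, and innovations from other blocks have no effect. The law therefore lies in $\mathcal P$ after rescaling.

Steps 1 and 2 prove the lower bound for $(\mathcal P,\psi_{\rm nl})$.

**Step 3: the summand $d_1d_2L^{-2a}$.** We first construct independent symmetric vectors $f_t\in\mathbf R^r$ such that
$$\mathbf Ef_tf_t^\top=I,\qquad\|f_t\|_*\lesssim1,\qquad|f_t|^2=r,\qquad|f_s^\top f_t|\lesssim\sqrt r\quad(0<|t-s|<2L),\tag{A.12}$$
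where the last two properties hold surely. If $d_2\le L^a$, take $r=1$ and random signs.

If $d_2>L^a$, put $m=\lceil M/2\rceil$. Choose a prime $p>2d_2+m+1$ with $p\asymp d_2$, and let $r=2p$. With independent uniform elements $U_{t,k}$ of $\mathbf F_p$, define
$$\omega_t(j)=\exp\Big\{\frac{2\pi\mathrm i}p\Big(tj^{m+1}+U_{t,0}+\sum_{k=1}^mU_{t,k}j^k\Big)\Big\},\qquad j\in\mathbf F_p .$$
Let $f_t$ be $\sqrt2(\operatorname{Re}\omega_t,\operatorname{Im}\omega_t)$ times an independent random sign. Clearly $|f_t|^2=r$. We check the other properties in (A.12).

- Isotropy follows from $\mathbf E\omega_t(j)\omega_t(k)=0$ and $\mathbf E\omega_t(j)\overline{\omega_t(k)}=\mathbf 1\{j=k\}$.
- In the expansion of $\mathbf E|\sum_jv_j\omega_t(j)|^{2m}$, two $m$-tuples of indices contribute only if their first $m$ power sums agree. By Newton's identities they are then permutations of each other. So this moment is at most $m!\,|v|^{2m}$ for $v\in\mathbf C^p$.
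- Weil's (1948) bound states that $|\sum_{j\in\mathbf F_p}e^{2\pi\mathrm iP(j)/p}|\le(k-1)\sqrt p$ for a polynomial $P$ of degree $k$ with $1\le k<p$. Since $p>2L$, it gives $|f_s^\top f_t|\le2m\sqrt p$ for $0<|t-s|<2L$.

Put $\tau=c\{L^{-a}r^{-1/2}\wedge d_2^{-1}\}$. For $\Theta\in\mathbf R^{d_1\times r}$ and $\widetilde\Theta\in\mathbf R^{d_2\times r}$, set
$$x_t=\varepsilon_t+\sqrt\tau\,\Theta f_t,\qquad y_t=\widetilde\varepsilon_t+\sqrt\tau\,\widetilde\Theta f_t,$$
with independent standard Gaussian vectors $\varepsilon_t,\widetilde\varepsilon_t$. We condition this model in two ways.

*Given the matrices,* the observations are serially independent and symmetric. By (A.9) and (A.12), their law lies in $\mathcal P_{\rm lin}$ after rescaling. Moreover, $\Pi_t=\tau\Theta\widetilde\Theta^\top$. Under the prior, each entry of $\Theta\widetilde\Theta^\top/\sqrt r$ has the law of $N(0,1)\cdot(\chi_r^2/r)^{1/2}$ with independent factors. Its absolute value is bounded away from zero in probability, uniformly in $r$. By Lemma A.2, with the required prior probability,
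$$\rho^2\gtrsim\tau^2rd_1d_2\asymp d_1d_2\big(L^{-2a}\wedge rd_2^{-2}\big)\gtrsim d_1\wedge d_1d_2L^{-2a}$$
for both choices of $r$.

*Given the vectors $f_t$,* the series $x$ and $y$ are independent. On a block, their coordinates are independent Gaussian processes with covariance $\Gamma=I+\tau(f_s^\top f_t)_{s,t}$. By (A.12), Lemma A.3 applies with $\epsilon\lesssim cL^{-a}$. The conditional law is thus that of $z_t=\sum_{s\le t}H_{ts}e_s$, with standard Gaussian $e_s$, with $H_{tt}\le\sqrt2$, and with $|H_{ts}|\lesssim L^{-a}\lesssim\delta_{t-s}$ for $s<t$. After rescaling, this is a null law in $\mathcal P_{\rm lin}$.

The mixture of alternatives therefore equals a mixture of null laws. Steps 1 and 3 prove the lower bound for $(\mathcal P_{\rm lin},\psi_{\rm lin})$. ∎

### A.5 Proofs of Corollary 3.3 and Theorem 3.4

*Proof of Corollary 3.3.* After rescaling, the class $\mathcal P$ with $a=\alpha+1$ is contained in $\mathcal S(\alpha)$. This gives the lower bound.

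The proof of Theorem 3.1(i) used the form of $\delta_k$ only through summability and (A.5). In $\mathcal S(\alpha)$, inequality (A.1) gives instead
$$\kappa_m\lesssim2^{-m\alpha},\qquad\theta_m\lesssim\sum_{0\le j<2^{m+1}}\delta_{t-s+j}.$$
Hence $\theta_m\lesssim\lambda^{-\alpha}$, and the sum of $\theta_m$ over all $t\ge s+\lambda$ is $\lesssim2^m\lambda^{-\alpha}$. Since $\alpha>1$, (A.6) yields
$$\frac1{T\lambda}\sum|w_{st}|\,\|q_{st}(W,W)\|_1\lesssim\sqrt{d_1}\,d_2\lambda^{-\alpha-1}\big(1+\sqrt{d_1}\lambda^{-\alpha}\big).$$
The last factor is bounded when $d_1\le L^{2\alpha}$ and $\lambda\asymp L$. So (A.8) holds with $\psi=\psi_{\rm nl}$, including under $H_0$, where $\mu(w)=\rho=0$. Markov's inequality gives both size and power as in Section A.3. ∎

*Proof of Theorem 3.4.* Under $P_O$ the observations are i.i.d. Gaussian with $\rho^2=\gamma^4d$. They satisfy (3.1) for small $\gamma$. If $d=o(T^{2a})$ and $L=T$, then $\psi_{\rm lin}=o(d)$, so (i) follows from Theorem 3.2(i).

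For (ii), take $\gamma=1$ and rescale at the end. Gram–Schmidt orthogonalization gives $x_t=\sum_{s\le t}H_{ts}\xi_s$. Here $H$ is the Cholesky factor of $\Gamma=(x_s^\top x_t/d)_{s,t}$, and $(\xi_s/\sqrt d)_{s\le T}$ is a uniform orthonormal frame independent of $H$. For Haar-distributed $O$, the frame $(O\xi_s/\sqrt d)_{s\le T}$ is uniform and independent of $(H,\xi)$. So $x$ and $y$ are independent given $H$.

By Bernstein's inequality, all entries of $\Gamma-I$ are at most $T^{-a}/32$ in absolute value, except with probability $2T^2\exp(-cdT^{-2a})\le\eta$. On this event, Lemma A.3 gives $|H_{ts}|\le T^{-a}$ for $s<t$, and $\sum_s|H_{ts}|\le3$. It remains to verify (3.1) for the conditional law.

Realize the frame causally as $\xi_t=\sqrt d\,P_te_t/N_t$. Here the $e_t$ are standard Gaussian, $P_t$ projects onto $\{e_1,\dots,e_{t-1}\}^\perp$, and $N_t=|P_te_t|$. Each $\xi_t$ is uniform on the sphere of radius $\sqrt d$, so its one-dimensional projections have bounded moments of every order.

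Resample $e_j$ for some $j<t$, and mark the new quantities by $\dagger$. Then $P_t^\dagger-P_t=hh^\top-h^\dagger h^{\dagger\top}$. Each of $h,h^\dagger$ is a uniform unit vector, and the pair is independent of $e_t$. For a unit vector $v$, it follows that
$$\|v^\top(P_t-P_t^\dagger)e_t\|_{3M}\lesssim d^{-1/2},\qquad\|N_t-N_t^\dagger\|_{3M}\lesssim1 .$$
Also $\|1/N_t\|_{3M}\lesssim d^{-1/2}$, since $N_t^2$ is chi-squared with at least $d/2$ degrees of freedom and $d$ is large. Apply Hölder's inequality to
$$\Delta_j\xi_t=\frac{\sqrt d}{N_t}(P_t-P_t^\dagger)e_t+\frac{N_t^\dagger-N_t}{N_t}\,\xi_t^\dagger$$
to obtain $\|\Delta_j\xi_t\|_*\lesssim d^{-1/2}$. Therefore $\|x_t\|_*\lesssim1$ and
$$\|\Delta_jx_t\|_*\lesssim|H_{tj}|+d^{-1/2}\sum_s|H_{ts}|\lesssim T^{-a}\le\delta_{t-j}.$$
The same holds for $y$. For small $\gamma$, the Haar mixture of the $P_O$ is thus a mixture of null laws in $\mathcal P$, apart from mass at most $\eta$. This proves (ii). ∎

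### A.6 Proof of Theorem 3.5

For any signs $\epsilon_{b,j}$, the sum $\sum\epsilon_{b,j}V_{b,j}$ equals $T\ell\,\widehat R(w)$ for some $\ell$-admissible $w$. We use $\lambda=\ell$ throughout.

**Proof of (i).** Generate $x$ and $y$ from independent innovation sequences, and put $\mathcal U=T\ell\nu=\sqrt{T\ell d_1d_2}$. Condition (3.2) implies $n\to\infty$ and $\mathcal B=o(\nu)$.

*Step 1: truncation.* Let $g=\lfloor\sqrt n\rfloor$ and $\bar x_t=\mathbf E[x_t\mid\mathcal F_{t,g}]$, and define $\bar y_t$ likewise. These processes obey the bounds (3.1). By (A.1),
$$\|\Delta_{t-k}(x_t-\bar x_t)\|_*\lesssim\delta_k\wedge g^{1/2-a},\qquad\text{and}\qquad\sum_k\big(\delta_k\wedge g^{1/2-a}\big)\to0.\tag{A.13}$$
For $t-s\ge\ell$, the vector $\bar x_t$ involves no $e_i$ with $i\le s$. So $\bar x_s^\top\bar x_t=p_{st}(\bar x,\bar x)$, which is $C\sqrt{d_1}$-bounded. By Lemma A.1 and (A.13), the difference
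$$p(x,x)-p(\bar x,\bar x)=p(x-\bar x,x)+p(\bar x,x-\bar x)$$
is $o(\sqrt{d_1})$-bounded. The same holds for $y$, with $d_2$. By the product rule and (A.7), replacing $(x,y)$ by $(\bar x,\bar y)$ changes $\sum\epsilon_{b,j}V_{b,j}$ by $o(\mathcal U)$ in $L^2$, uniformly in the signs.

Next delete the first $g$ points of every $K_{b,j}$. The deleted weights have squared Frobenius norm at most $T\ell g/n$, so this also costs $o(\mathcal U)$. Call the resulting quantities $\bar S_b$ and $\bar V_{b,j}$. Taking all signs positive, and then averaging the squared error over random signs, gives
$$\sum(V_{b,j}-\bar V_{b,j})=o_p(\mathcal U),\qquad\sum(V_{b,j}-\bar V_{b,j})^2=o_p(\mathcal U^2).\tag{A.14}$$

*Step 2: conditional normality.* By (A.2) and (A.13), for large $T$ the variance condition holds for $\bar x$ and $\bar y$ with constant $c_0/2$. Let $H$ be a deterministic matrix and $K$ an interval. Then $c|H|_F\le\||H\bar y_t|\|_2\le\||H\bar y_t|\|_4\le|H|_F$. Conditioning on $\bar y$, and using the variance condition and (A.2), gives
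$$|K|\,|H|_F^2\lesssim\Big\|\sum_{t\in K}\bar x_t^\top H\bar y_t\Big\|_2^2\le\Big\|\sum_{t\in K}\bar x_t^\top H\bar y_t\Big\|_4^2\lesssim|K|\,|H|_F^2.\tag{A.15}$$

The retained observations in $K_{b,j}$ involve only innovations indexed by $K_{b,j}$. No $\bar S_{b'}$ involves those innovations. Given all the $\bar S_b$, the $\bar V_{b,j}$ are therefore independent and centered. By (A.15), their total conditional variance is $\varsigma^2\asymp\ell\sum_b|\bar S_b|_F^2$. The sum of their conditional fourth moments is $\lesssim n^3\sum_b|\bar S_b|_F^4\lesssim\varsigma^4/n$. On $\{\varsigma>0\}$, Lyapunov's theorem and Chebyshev's inequality yield
$$\sum\bar V_{b,j}/\varsigma\Rightarrow N(0,1),\qquad\sum\bar V_{b,j}^2/\varsigma^2\to_p1.\tag{A.16}$$

*Step 3: the variance is not small.* Consider one entry of $\bar S_b/\sqrt\ell$. Divide $I_b$ into $n$ intervals of length $n$ and delete the first $g$ points of each. By (A.2), the $L^2$ error is $O(\sqrt{g/n})$. What remains is a sum of $n$ independent centered terms. Apply (A.15) with $H$ a matrix unit. Lyapunov's theorem shows that the entry is asymptotically normal with variance bounded below, uniformly over entries and blocks.

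Lemma A.2, applied to the squared entries, shows that $\sum_b|\bar S_b|_F^2/(Td_1d_2)$ is bounded away from zero in probability. Hence so is $\varsigma/\mathcal U$. Together with (A.14) and (A.16), this proves (i).

**Proof of (ii).** Since $\rho^2\le d_1$, we have $\psi/d_1\to0$. Thus $L,n\to\infty$, and the bound (A.8) applies and is $o(\rho^2)$.

Let $I=\bigcup_bI_b$ and $\Sigma=\sum_{s\in I}|\Pi_s|_F^2$. The shifts $I+j\ell$, $0\le j\le7$, cover $[1,T]$. By (2.1),
$$T\rho^2\le16\Sigma+2\sum_{j=0}^7\frac{4j\ell}LT\rho^2\le16\Sigma+0.224\,T\rho^2,$$
so $\Sigma\ge T\rho^2/21$.

Put $v_{b,j}=\sum_{s\in I_b,\,t\in K_{b,j}}\langle\Pi_s,\Pi_t\rangle$. The inequality $2\langle\Pi_s,\Pi_t\rangle\ge|\Pi_s|_F^2-|\Pi_t-\Pi_s|_F^2$ and (2.1) give
$$\sum v_{b,j}\ge\frac12\Big(\ell\Sigma-\sum_{k<3\ell}\frac{4k}LT\rho^2\Big)\ge\frac{T\ell\rho^2}{70}.$$
By the Cauchy–Schwarz inequality, $v_{b,j}^2\le\ell T\rho^2\cdot n\sum_{t\in K_{b,j}}|\Pi_t|_F^2$. Hence $\sum v_{b,j}^2\le(T\ell\rho^2)^2/n$.

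By (A.8), $\|\sum\epsilon_{b,j}(V_{b,j}-v_{b,j})\|_1=o(T\ell\rho^2)$ uniformly in the signs. Taking all signs positive shows that the numerator of $\widehat Z$ is at least $T\ell\rho^2\{1/70-o_p(1)\}$. Averaging over random signs and using Khintchine's inequality in $L^1$ gives
$$\mathbf E\Big(\sum(V_{b,j}-v_{b,j})^2\Big)^{1/2}=o(T\ell\rho^2).$$
The denominator of $\widehat Z$ is therefore $o_p(T\ell\rho^2)$, and $\widehat Z\to\infty$ in probability. ∎
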